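\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ope}{\mathscr{O}}
\newcommand{\JP}{\mathscr{J}}
\newcommand{\JT}{\mathrm{JTS}}
\newcommand{\Dt}{\mathscr{D}}
\newcommand{\Fr}{\mathscr{F}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\coop}{\textrm{!`}}

\begin{document}
\title{Koszul duality for Jordan triple systems\\ and the operad of balanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the operad of Jordan triple systems, over a field of characteristic zero, is not Koszul. To do so we compute its Koszul dual in every arity. The exponential generating function of the dual is the quotient of Bessel functions $J_1(2x)/J_0(2x)$, and its cobar construction is the minimal model of an operad of trees with signed leaves. The operads of Jordan pairs and of $3$-graded Lie algebras are not Koszul either. No computer calculation is used.
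\end{abstract}

\section{Introduction}

Koszul duality for operads, introduced in \cite{GK}, applies to every type of algebras with quadratic identities. When the operad is Koszul it gives a small resolution, and with it the size of the free algebras. Recall that the exponential generating function of an operad $\Ope$ is
\[
\Ope(x)=\sum_{n\geq 1}\dim\Ope[n]\frac{x^n}{n!}.
\]
If $\Ope$ is Koszul and generated by ternary operations of degree zero, this series is the substitutional inverse of
\[
\sum_{k\geq 0}(-1)^k\dim\Ope^{\coop}[2k+1]\frac{x^{2k+1}}{(2k+1)!},
\]
where $\Ope^{\coop}$ is the dual cooperad.

Jordan algebras lie outside this theory, because their defining identity is cubic. Their ternary counterpart lies inside it. A \emph{Jordan triple system} is a vector space with a trilinear product such that
\begin{equation}\label{jordan}
\begin{aligned}
\{abc\}&=\{cba\},\\
\{ab\{cde\}\}&=\{\{abc\}de\}-\{c\{bad\}e\}+\{cd\{abe\}\}.
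\end{aligned}
\end{equation}
Gnedbaye and Wambst \cite{GW} studied the resulting quadratic operad $\JT$ and described a quadratic dual by generators and relations. (The degree conventions that duality requires for ternary operations are discussed in \cite{MR}.) The neighbouring operad of Lie triple systems is Koszul, by work of Dotsenko, Markl and Remm \cite{DMR}. As far as we know, it has remained undecided whether $\JT$ is Koszul, and the dimensions of its dual have not been determined.

The closest earlier work concerns free Jordan algebras. Kashuba and Mathieu \cite{KM} proposed to compute their dimensions from the homology of the associated Tits--Kantor--Koecher Lie algebra, by means of a vanishing conjecture. Dotsenko and Hentzel \cite{DH} disproved that conjecture with the help of computer calculations. We take from \cite{KM} the idea of passing to the homology of a $3$-graded Lie algebra, but we need none of the results of these two papers.

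We show here that
\[
\sum_{n\geq1}\dim\JT^{\coop}[n]\frac{x^n}{n!}=\frac{J_1(2x)}{J_0(2x)},
\]
and we give the character of each component (corollary \ref{dual}). We deduce that $\JT$ is not Koszul (corollary \ref{notkoszul}). Both facts come from theorem \ref{main}, which compares the cobar construction of the dual with an operad $\Dt$ of balanced trees.

Two monoids carry the proof. The first is the Segre square of the species of sets. Its Koszul duality, and its link with the Bessel function enumerations of \cite{CSV}, were described by M\'endez \cite{Mendez}. A module over it gives the generators of the minimal model of $\Dt$. The second appears on cutting a tree along the path from a marked leaf to the root. A decomposition of this kind is used in \cite{Mendez} to relate the bar construction of an operad to that of a monoid. Here it shows that the generators just found are exactly those of the Koszul dual.

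What remains is the positivity test of \cite{GK}. We apply it analytically, as Markl and Remm \cite{MR} did for polynomial generating functions. The inverse of $I_1(2x)/I_0(2x)$ begins with positive coefficients, but a Riccati equation forces infinitely many negative ones. This argument does not locate the first arity in which Koszulness fails.

\section{Signed species, operads and minimal models}

The ground field $\KK$ has characteristic zero. Differentials have degree $-1$, and the suspension $s$ raises degrees by one. We refer to \cite{Joyal} for species and to \cite{LV} for operads.

\begin{defi}\emph{Signed species.}
A \emph{signed set} is a finite set $N=N_+\uplus N_-$. Its \emph{type} is $(p,q)=(|N_+|,|N_-|)$ and its \emph{charge} is $c(N)=p-q$. It is \emph{neutral} if $c(N)=0$. A \emph{signed species} $F$ is a functor from signed sets and sign preserving bijections to finite dimensional complexes.
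\end{defi}

The product of signed species is $(F\cdot G)[N]=\bigoplus_{S\subseteq N}F[S]\otimes G[N-S]$. For finite dimensional vector spaces $U$ and $W$ of degree zero, put
\[
F(U,W)=\bigoplus_{p,q}F[p,q]\otimes_{\Sy_p\times\Sy_q}\left(U^{\otimes p}\otimes W^{\otimes q}\right).
\]
This complex is graded by type, and hence by charge. The construction commutes with homology, and it detects $F[p,q]$ when $\dim U\geq p$ and $\dim W\geq q$. We always take $U$ and $W$ large enough for the type under consideration.

A \emph{signed operad} is an operad with colours $\pm1$ in which an operation with input set $N$ has output colour $c(N)$. Its part of \emph{weight} $k$ is that with $|N|=2k+1$. All our signed operads, and their species of generators, are invariant under the exchange of signs. For such a species we write
\[
F(x)=\sum_{k\geq0}\chi(F[k+1,k])\frac{x^{2k+1}}{(k+1)!\,k!},
\]
where $\chi$ is the Euler characteristic. Removing the root vertex of a tree shows that the free signed operad $\Fr(G)$ satisfies
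\begin{equation}\label{free}
\Fr(G)(x)=x+G\big(\Fr(G)(x)\big).
\end{equation}

We shall use the following standard lemma for operads, for Lie algebras and for path algebras of quivers. In each case $\Fr(G)$ denotes the free object on $G$.

\begin{lem}\label{minimal}
Let $G$ have an additional positive grading with finite dimensional components, and let $d$ be a differential on $\Fr(G)$ preserving it. Let $d_1:G\to G$ be the linear part of $d$, and $H=H(G,d_1)$. Then there is a surjective quasi-isomorphism $(\Fr(G),d)\to(\Fr(H),d')$, where $d'$ has no linear part.
\end{lem}
\begin{proof}
Split $G=H\oplus K\oplus d_1K$, with $H$ made of cycles and $d_1$ injective on $K$. Then $H\oplus K\oplus dK$ also generates $\Fr(G)$ freely. Divide by the differential ideal generated by $K$ and $dK$. Filtering by the number of generators turns the quotient map into $\Fr(G,d_1)\to\Fr(H,0)$. This is a quasi-isomorphism by the K\"unneth formula.
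\end{proof}

We call $(\Fr(H),d')$ the \emph{minimal model}. The splittings will always be chosen equivariantly, for the symmetric groups or for $GL(U)\times GL(W)$.

\begin{defi}\emph{Koszul operads.}
Let $\Ope$ be a quadratic operad with generators $E$ and relations $R$. The cooperad $\Ope^{\coop}$ is the linear dual of the quadratic operad with generators $(sE)^*$ and relations $R^{\perp}$. Its cobar construction $\Omega\Ope^{\coop}$ is freely generated by the desuspension of the positive weight part of $\Ope^{\coop}$. The operad is \emph{Koszul} if $\Omega\Ope^{\coop}\to\Ope$ is a quasi-isomorphism.
\end{defi}

\begin{ex}\emph{Jordan pairs.}
Let $\JP$ be the signed operad generated by two products $\{abc\}$, one for each output colour, subject to (\ref{jordan}). The inputs $a$ and $c$ have the colour of the output, and $b$ has the opposite one. Its algebras are the Jordan pairs \cite{Loos}.

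A monomial in the operation of $\JT$ has a unique colouring with output $+1$, and the identities (\ref{jordan}) are homogeneous for this colouring. Therefore
\begin{equation}\label{induce}
\JT[2k+1]=\mathrm{Ind}_{\Sy_{k+1}\times\Sy_k}^{\Sy_{2k+1}}\JP[k+1,k].
\end{equation}
The same formula relates $\JT^{\coop}$ to $\JP^{\coop}$, and the complex $\Omega\JT^{\coop}$ to $\Omega\JP^{\coop}$.
\end{ex}

\section{The Bessel monoid and a substitutional inverse}

\subsection{Neutral subsets}

Let $B[N]=\KK$ if $N$ is neutral, and $M[N]=\KK$ if $c(N)=1$. Both species vanish otherwise. Disjoint union makes $B$ a monoid for the product of species, and $M$ a $B$-module. With the signs forgotten, $B$ is the Segre square of the species of sets \cite{Mendez}. Define $g$ and the numbers $b_k$ by
\begin{equation}\label{g}
g(x)=\frac{\sum_{k\geq0}x^{2k+1}/((k+1)!\,k!)}{\sum_{k\geq0}x^{2k}/k!^2}
=\frac{I_1(2x)}{I_0(2x)}
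=\sum_{k\geq0}(-1)^kb_k\frac{x^{2k+1}}{(k+1)!\,k!}.
\end{equation}
These are Carlitz's numbers $1,1,4,33,456,\dots$ \cite{Carlitz}.

\begin{defi}\emph{Nests.}
A \emph{nest} on $N$ is a family of subsets of $N$, each with at least two elements, any two of which are disjoint or comparable. It is \emph{neutral} if all its members are neutral. It is \emph{balanced} if all its members have charge $-1$, $0$ or $1$.
\end{defi}

The nests of either kind are the faces of a simplicial complex. Let $Z[N]$ be the augmented chain complex of neutral nests, where a nest with $v$ members has degree $v$.

\begin{prop}\label{bessel}
The homology of $Z[k+1,k]$ is concentrated in degree $k$ and has dimension $b_k$. Its Frobenius characters, in two alphabets, satisfy
\begin{equation}\label{char}
\sum_{k\geq0}(-1)^k\,\mathrm{Ch}\,H_k(Z[k+1,k])
=\frac{\sum_{k}h_{k+1}(\mathbf{x})h_k(\mathbf{y})}{\sum_kh_k(\mathbf{x})h_k(\mathbf{y})}.
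\end{equation}
\end{prop}
\begin{proof}
Let $Z^0$ and $Z^1$ be the parts of $Z$ of charges $0$ and $1$. Let $Z'$ be spanned by the neutral nests whose members cover the whole set. Separating the uncovered points gives $Z^0=B\cdot Z'$ and $Z^1=M\cdot Z'$. So $Z^0$ is a complex of free $B$-modules, and $Z^1=M\otimes_BZ^0$.

If $N$ is neutral and nonempty, its neutral nests form a cone with apex $N$. Hence $Z^0$ resolves the trivial module, and $H(Z^1)=\mathrm{Tor}^B(M,\KK)$.

Now compute this Tor from the bar complex $\bigoplus_vM\cdot B_+^v$, where $B_+$ is the part of $B$ on nonempty sets. On a set $N$ of type $(k+1,k)$, it is the augmented chain complex of the poset of nonempty neutral subsets of $N$. This poset is shellable, as is usual for Segre products (compare \cite{BW}). Indeed, adjoin $\emptyset$ and a top element $\hat1$, and order $N_+$ and $N_-$ totally. Label the cover $S\prec S\cup\{a,b\}$, $a\in N_+$, $b\in N_-$, by $(a,b)$. Label $S\prec\hat1$ by $(a,\infty)$, where $a$ is the element missing from $S$. Order the labels componentwise.

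In each interval there is exactly one increasing maximal chain, the one that always adds the least available elements. It is lexicographically first. By \cite{Bjorner}, the homology is concentrated in top degree, which is $v=k$. The Euler characteristic of the bar complex then gives (\ref{char}), and the dimension follows from (\ref{g}).
\end{proof}

\subsection{The inverse of $g$}

Denote the substitutional inverse of $g$ by
\[
f(x)=x+\frac12x^3+\frac5{12}x^5+\frac{19}{48}x^7+\frac{143}{360}x^9+\cdots.
\]

\begin{prop}\label{negative}
Infinitely many coefficients of $f$ are negative.
\end{prop}
\begin{proof}
The function $g$ is meromorphic on $\mathbb{C}$. The recurrences and the asymptotic expansions of Bessel functions \cite{Watson} give
\begin{align}
g'(t)&=2-2g(t)^2-g(t)/t,\label{riccati}\\
g(t)&=1-\frac1{4t}+O(|t|^{-2})\qquad(t\to\infty,\ |\arg t|\leq\pi/4).\label{asym}
\end{align}
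Recall also that $I_0(2t)=\frac1\pi\int_0^\pi e^{2t\cos\theta}d\theta$. For real $t$, then, $g(t)$ is the mean of $\cos\theta$ for a density proportional to $e^{2t\cos\theta}$, and $g'(t)$ is twice the variance. So $g$ is an analytic diffeomorphism from $\mathbb{R}$ onto $(-1,1)$, and $f$ continues analytically along $[0,1)$.

Choose $y_0>0$ with $J_1(2y_0)=0$. Since $J_0$ and $J_1$ have no common zero, $g(iy_0)=0$. For $t=x+iy_0$, equation (\ref{riccati}) yields
\[
\frac{d}{dx}|g|^2=4(1-|g|^2)\operatorname{Re}g-2|g|^2\operatorname{Re}\frac1t.
\]
This is negative whenever $x>0$ and $|g|=1$. Hence there is no first $x>0$ at which $|g|$ reaches $1$, and $|g(x+iy_0)|<1$ for all $x\geq0$. By (\ref{asym}), $|g|<1$ also holds on the segment from $R$ to $R+iy_0$ when $R$ is large. Thus $|g|<1$ on the whole polygonal path with vertices $0$, $R$, $R+iy_0$, $iy_0$.

If $f$ converged in the open unit disc, the identity $f(g(t))=t$ would persist along this path. At its end we would get $0=f(0)=iy_0$. So the radius of convergence $\rho$ of $f$ is less than $1$, and the point $\rho$ is not a singularity of $f$. By Pringsheim's theorem, a series with only finitely many negative coefficients is singular at its radius of convergence.
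\end{proof}

\section{Balanced trees and $3$-graded Lie algebras}

\subsection{The operad of balanced trees}

A nest on $N$ is the same as a forest of rooted trees with leaves $N$, in which every vertex has at least two children. Each member of the nest is the set of leaves above a vertex. The charge of a vertex, and of the edge below it, is the charge of that set.

Give $U$ the charge $1$ and $W$ the charge $-1$. Let $\hh$ be the quotient of the free $L_\infty$-algebra on $U\oplus W$ by the ideal generated by the elements of charge outside $\{-1,0,1\}$. It is spanned by balanced trees. A vertex with $n$ children stands for the $n$-ary bracket, of degree $n-2$. The differential splits vertices in all the ways that keep the tree balanced.

The Chevalley--Eilenberg coalgebra $\Sym(s\hh)$ is spanned by balanced forests. It equals $C(U,W)$, where $C[N]$ is the augmented \emph{cochain} complex of balanced nests on $N$, twisted by the sign representation. A nest with $v$ members has degree $|N|-v$ in $C[N]$, and the differential adds one member.

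\begin{defi}\emph{The operad $\Dt$.}
For $c(N)=\pm1$, let $\Dt[N]$ be the subcomplex of $s^{-1}C[N]$ spanned by the forests with only one tree. Grafting makes $\Dt$ a differential graded signed operad, and $\Dt(U,W)$ is the part of $\hh$ of charge $\pm1$.
\end{defi}

\begin{prop}\label{H0}
We have $H_0(\Dt)=\JP$.
\end{prop}
\begin{proof}
The Lie algebra $L=H_0(\hh)$ is the free $3$-graded Lie algebra $L_{-1}\oplus L_0\oplus L_1$ on $U$ and $W$. With $\{abc\}=[[a,b],c]$, the pair $(L_1,L_{-1})$ satisfies (\ref{jordan}). So there is a morphism from the free Jordan pair $\JP(U,W)$ to it.

If $(P_+,P_-)$ is the image, then $P_-\oplus[P_+,P_-]\oplus P_+$ is a subalgebra containing the generators. Hence the morphism is surjective. By the Tits--Kantor--Koecher construction \cite{Meyberg}, every Jordan pair arises in this way from some $3$-graded Lie algebra. Applying this to $\JP(U,W)$, the universal property of $L$ gives a left inverse.
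\end{proof}

\begin{prop}\label{model}
The operad $\Dt$ has a minimal model $(\Fr(H),d)$ in which, for $k\geq1$, the space $H[k+1,k]$ lies in degree $k-1$ and is isomorphic to $H_k(Z[k+1,k])^*\otimes\mathrm{sgn}$. Moreover $\Dt(x)=f(x)$.
\end{prop}
\begin{proof}
Cut a balanced tree at all its inner edges of charge $\pm1$. This shows that $\Dt=\Fr(G)$, where $G$ is spanned by the trees with at least one vertex and with all inner edges neutral. Such a tree is given by a neutral nest, to which the root $N$ is added. The linear part of the differential adds a neutral set.

Hence $(G[k+1,k],d_1)$ is the dual of $Z[k+1,k]$, twisted by the sign, and a neutral nest with $v$ members has degree $2k-1-v$. The first claim follows from lemma \ref{minimal} and proposition \ref{bessel}. It gives $H(x)=x-g(x)$, so (\ref{free}) becomes $g(\Dt(x))=x$.
\end{proof}

\subsection{Lie algebras with charges bounded above}

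We write $H^{\mathrm{Lie}}$ for Chevalley--Eilenberg homology and $\LL(X)$ for the free graded Lie algebra on $X$. Suppose that $X$ is also graded by integer charges, all at most $1$. Let $\LL^{\leq1}(X)$ be the quotient of $\LL(X)$ by the ideal generated by the elements of charge at least $2$.

\begin{lem}\label{onesided}
Let $L=\LL^{\leq1}(X)$, with zero differential. Then $H_1^{\mathrm{Lie}}(L)=X$, and for $j\geq2$ the space $H_j^{\mathrm{Lie}}(L)$ is concentrated in charge $j$. Here $j$ is the exterior degree.
\end{lem}
\begin{proof}
The first claim is clear. The Chevalley--Eilenberg complex is an analytic functor of the components of $X$. So we may assume that $X$ has degree zero, and consider only the part multilinear in a homogeneous basis of $X$. If no basis element has charge $1$, then $L$ is free and its higher homology vanishes.

Otherwise let $x$ be a basis element of charge $1$, and let $L'$ be the algebra $\LL^{\leq1}$ on the others. The part $V$ of $L$ linear in $x$ is the universal $L'$-module that has charges at most $1$ and a vector $x$ of charge $1$. The component $L'_1$ of charge $1$ is an abelian subalgebra, and it must kill $x$. The module induced from $\KK x$ along $L'_1\subseteq L'$ has charges at most $1$, by the Poincar\'e--Birkhoff--Witt theorem. It is therefore equal to $V$.

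By Shapiro's lemma, the part of $H_j^{\mathrm{Lie}}(L)$ linear in $x$ is
\[
H^{\mathrm{Lie}}_{j-1}(L',V)=\Lambda^{j-1}(L'_1)\otimes\KK x.
\]
This space has charge $j$.
\end{proof}

\subsection{The homology of balanced forests}

Let $C_+$ be the part of $C$ on nonempty sets. Put $Y=s^{-1}H(C_+(U,W))$, and let $Y_{p,q}$ be its component of type $(p,q)$.

\begin{ex}\label{small}
If $|N|\geq2$ and $|c(N)|\leq1$, the balanced nests form a cone with apex $N$. So the part of $Y$ with charge $-1$, $0$ or $1$ is $U\oplus W$.

A set with only one sign has no nonempty balanced nest. So $Y_{p,0}=\Lambda^pU$ in degree $p-1$, and $Y_{0,q}=\Lambda^qW$ in degree $q-1$.

In type $(3,1)$ the balanced nests form a hexagon, on which a transposition acts as a reflection. After the twist by the sign, $Y_{3,1}=\Sym^3U\otimes W$, in degree $1$.
\end{ex}

\begin{defi}\emph{Defect.}
The \emph{defect} of a nonzero homogeneous element $y\in Y_{p,q}$ is
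\[
\delta(y)=\max(p,q)-1-\deg y.
\]
\end{defi}

By example \ref{small}, the defect is zero when $p=0$ or $q=0$.

\begin{prop}\label{defect}
Let $y$ be a nonzero homogeneous element of $Y_{p,q}$.
\begin{enumerate}
\item If $p,q\geq1$, then $\delta(y)\geq1$.
\item If $p,q\geq2$ and $|p-q|=2$, then $\delta(y)\geq2$.
\end{enumerate}
\end{prop}
\begin{proof}
Quillen's construction $\LL(s^{-1}C_+(U,W))$ is a differential graded Lie algebra with the same homology as $\hh$ (see \cite{Quillen} and \cite[section 11.4]{LV}). Let $F=(\LL(Y),d)$ be its minimal model. Then $F$ is acyclic in charges outside $\{-1,0,1\}$, and projection to the generators identifies its reduced Chevalley--Eilenberg homology with $sY$.

Let $X$ be the part of $Y$ of charge at most $1$. We have $X=U\oplus X'$, where $X'$ has negative charges. Let $\pi:F\to L$ be the quotient by the ideal generated by the elements of charge at least $2$. This is a differential ideal, because $d$ preserves types. The graded Lie algebra underlying $L$ is $L^\natural=\LL^{\leq1}(X)$.

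The reduced Chevalley--Eilenberg complex of $L$ is a bicomplex, finite dimensional in each type. By lemma \ref{onesided}, its homology for the bracket differential, in charge $c$, lies in the single exterior degree $\max(1,c)$. Its total homology in charge $c$ is therefore that part of $sX$ if $c\leq1$, and it is
\begin{equation}\label{collapse}
s^cH\big(H_c^{\mathrm{Lie}}(L^\natural),d\big)
\end{equation}
if $c\geq2$. In particular, $\pi$ induces an isomorphism on Chevalley--Eilenberg homology in charges $c\leq1$.

We claim that $\pi$ is a quasi-isomorphism, and we use induction on $p+q$. In type $(p,q)$, the Chevalley--Eilenberg complex of $F$ contains the subcomplex $sF_{p,q}$, and the quotient involves only smaller types. The same holds for $L$. By induction, $\pi$ is a quasi-isomorphism in type $(p,q)$ if and only if it induces one between the Chevalley--Eilenberg complexes in that type. The second condition holds for $p-q\leq1$. The first holds for $p-q\geq2$, where both sides are acyclic. This proves the claim.

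Thus (\ref{collapse}) computes $sY_{p,q}$ for $c=p-q\geq2$. Consider an element of $H_c^{\mathrm{Lie}}(L^\natural)$ built from elements of $U$ and from homogeneous generators $y_1,\dots,y_r\in X'$, of types $(p_i,q_i)$. Since $q_i>p_i$, its internal degree is
\[
e=\sum_i\big(q_i-1-\delta(y_i)\big)=q-\sum_i\big(1+\delta(y_i)\big).
\]
It contributes to $Y$ in degree $e+c-1$, that is, in defect
\begin{equation}\label{sum}
q-e=\sum_{i=1}^r\big(1+\delta(y_i)\big).
\end{equation}
Some element of $U$ must occur, so $p_i+q_i<p+q$. By induction, $\delta(y_i)\geq0$. If $q\geq1$ then $r\geq1$, and the defect is at least $1$. The charges $c\leq-2$ are treated by exchanging the signs, and example \ref{small} covers $|c|\leq1$. This proves the first statement.

For the second we may assume that $p=q+2$ and $q\geq2$. The differential raises the defect by one. So it suffices to show that $d$ is injective on the part $P$ of $H_2^{\mathrm{Lie}}(L^\natural)$ of type $(q+2,q)$ and defect $1$. By (\ref{sum}) and the first statement, this part has $r=1$ and $y_1\in\Lambda^qW$.

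Write $L^\natural=\LL(X)/K$. Hopf's formula gives $H_2^{\mathrm{Lie}}(L^\natural)=K/[\LL(X),K]$, and $d$ acts through any derivation of $\LL(X)$ that lifts it. The space $P$ is spanned by the classes of
\[
[u_1,[u_2,\dots,[u_{q+2},y_1]\dots]],\qquad u_i\in U,\quad y_1\in\Lambda^qW.
\]
These classes are symmetric in the $u_i$, because $[U,U]\subseteq K$. Hence $P$ is a quotient of the irreducible $GL(U)\times GL(W)$-module $\Sym^{q+2}U\otimes\Lambda^qW$. It is enough to prove that $d$ is nonzero on it.

Take basis vectors $u$ of $U$ and $w_1,\dots,w_q$ of $W$. Put
\[
y_1=w_1\wedge\dots\wedge w_q,\qquad y'=w_1,\qquad y''=w_2\wedge\dots\wedge w_q.
\]
In types with $p=0$, the algebra $F$ is Quillen's construction on the exterior coalgebra of $W$. So $dy_1$ is $\pm[y',y'']$ plus brackets of other pairs of basis elements.

Let $V'$ and $V''$ be the cyclic $\KK[D]$-modules on $y'$ and $y''$ with $D^3y'=0$ and $D^{q+1}y''=0$. Form the graded Lie algebra
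\[
\mathfrak{e}=\KK u\ltimes\big(V'\oplus V''\oplus(V'\otimes V'')\big).
\]
Here $u$ acts as the derivation $D$, and the only nonzero brackets inside the parentheses come from $[a,b]=a\otimes b$, for $a\in V'$ and $b\in V''$. The part of $\mathfrak{e}$ of charge at least $2$ is spanned by the central element $z=D^2y'\otimes D^qy''$.

Map $\LL(X)$ to $\mathfrak{e}$ by fixing $u,y',y''$ and killing the other basis elements. The image of $K$ is central, so $[\LL(X),K]$ goes to zero. But
\[
(\ad u)^{q+2}dy_1\longmapsto\pm\binom{q+2}{2}z\neq0.
\]
Thus $d$ is nonzero on $P$.
\end{proof}

\subsection{The spine of a marked tree}

\begin{theo}\label{vanishing}
We have $H_i(\Dt[k+1,k])=0$ whenever $i\geq1$ and $i\geq k-2$.
\end{theo}
\begin{proof}
For $a,b\in\{-1,0,1\}$, let $\Al(a,b)$ be the complex of balanced trees with total charge $b$ and one marked leaf of charge $a$. The other leaves carry elements of $U$ and $W$. Grafting at the marked leaf makes $\Al$ a differential graded algebra with three idempotents. The part of $\Al(1,1)$ of type $(k,k)$ is obtained by evaluating $\Dt[k+1,k]$ on $U$ and $W$ at all leaves but one. It suffices to prove the vanishing for this complex.

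Call the path from the marked leaf to the root the \emph{spine}. At each of its vertices hangs a nonempty balanced forest, whose charge is the difference between the charges of the two adjacent spine edges. So $\Al$ is the path algebra of a quiver on $\{-1,0,1\}$. The space of arrows from $a$ to $b$ is the part of $s^{-1}C_+(U,W)$ of charge $b-a$. We write paths from the leaf to the root. The linear part of the differential consists of the splittings that create no spine edge, and up to sign it is the differential of $C$.

By lemma \ref{minimal} and example \ref{small}, the minimal model $\Al'$ has the following arrows:
\begin{itemize}
\item $U$ from $-1$ to $0$ and from $0$ to $1$, and $W$ in the opposite directions;
\item $Y_{r+2,r}$ from $-1$ to $1$, and $Y_{r,r+2}$ from $1$ to $-1$, for $r\geq0$.
\end{itemize}
Nothing has changed in the types with only one sign. Hence on $Y_{2,0}=\Lambda^2U$ the differential is $u\wedge u'\mapsto\pm(uu'-u'u)$, and likewise on $\Lambda^2W$.

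Now keep only the paths with both ends in $\{-1,1\}$. There is no loop at $0$, so these form the path algebra generated by the arrows of the second kind and by the paths of length two through $0$. With respect to these generators, the linear part of the differential consists of the injections $\Lambda^2U\to U\otimes U$ and $\Lambda^2W\to W\otimes W$.

Apply lemma \ref{minimal} again. We obtain a path algebra $\Al''$ on two vertices, whose arrows are listed below. The \emph{weight} of an arrow of type $(p,q)$ is $(p+q)/2$, and its \emph{cost} is its weight minus its degree.
\[
\begin{array}{l|l|c|c}
\text{arrows}&\text{position}&\text{weight}&\text{cost}\\ \hline
W\otimes U,\ U\otimes W&\text{loops at $1$ and at $-1$}&1&1\\
\Sym^2U,\ \Sym^2W&-1\to1,\ \ 1\to-1&1&1\\
Y_{3,1},\ Y_{1,3}&-1\to1,\ \ 1\to-1&2&1\\
Y_{r+2,r},\ Y_{r,r+2}\ (r\geq2)&-1\to1,\ \ 1\to-1&r+1&\geq2
\end{array}
\]
In the last row the cost equals the defect, and we have used proposition \ref{defect}.

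A closed path at $1$ of weight $k$ and degree $i\geq k-2$ has cost at most $2$. If $i\geq1$, it contains an arrow of positive degree, and such an arrow is not a loop. The path then consists of exactly two arrows, each of cost $1$. The only possibilities are
\begin{align}
Y_{1,3}\cdot\Sym^2U\ \oplus\ \Sym^2W\cdot Y_{3,1}&\qquad(k=3,\ i=1),\label{three}\\
Y_{1,3}\cdot Y_{3,1}&\qquad(k=4,\ i=2).\label{four}
\end{align}
We finish by showing that $d$ is injective on these two spaces. Consider first
\[
d:Y_{3,1}\longrightarrow(U\otimes W)\cdot\Sym^2U\ \oplus\ \Sym^2U\cdot(W\otimes U).
\]
Its cokernel is the part of $H_0(\Al(-1,1))$ of type $(3,1)$. This space consists of operators applied to a generator $x$ of charge $-1$ in a free $3$-graded Lie algebra.

Let $D=\ad u$ and $E=\ad w$, with $u\in U$ and $w\in W$ nonzero. The bounds on the charges give $D^3w=0$, $D^3x=0$ and $Ex=0$. Therefore
\[
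0=[D^3w,x]=(D^3E-3D^2ED+3DED^2-ED^3)x=3(DED^2-D^2ED)x.
\]
So $d(Y_{3,1})$ contains $(u\otimes w)\cdot u^2-u^2\cdot(w\otimes u)$. As $Y_{3,1}$ is irreducible, both components of $d$ are injective on it. By symmetry the same holds for $Y_{1,3}$.

In (\ref{three}), the first summand maps injectively to the paths that begin with a loop at $1$, and the second summand contributes nothing to those paths. The second summand maps injectively to the paths that end with a loop at $1$. Hence $d$ is injective on (\ref{three}). In (\ref{four}), the component of $d$ on the paths that end with an arrow of $Y_{3,1}$ is $d\otimes\mathrm{id}$, which is injective.
\end{proof}

\section{Koszul duality for Jordan triple systems}

\begin{theo}\label{main}
The cobar construction $\Omega\JP^{\coop}$ is the minimal model of the operad $\Dt$ of balanced trees.
\end{theo}
\begin{proof}
Let $(\Fr(H),d)$ be the model of proposition \ref{model}, and let $H^{(k)}$ be the part of $H$ of weight $k$. Let $\Fr^r$ be the span of the trees with $r$ vertices. In weight $k$, the space $\Fr^r$ has degree $k-r$. So $d$ maps $H$ into $\Fr^2$. This means that $(\Fr(H),d)$ is the cobar construction of a cooperad $\mathscr{T}$, whose positive weight part is $sH$. In weight $k$ it is the complex
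\[
0\to\Fr^1\to\Fr^2\to\dots\to\Fr^k\to0.
\]
By theorem \ref{vanishing}, it is exact at $\Fr^1$ for $k\geq2$ and at $\Fr^2$ for $k\geq3$.

The dual complex is the bar complex of the operad $\mathscr{Q}=\mathscr{T}^*$. Exactness at $\Fr^1$ says that $\mathscr{Q}$ is generated in weight $1$. Let $\mathscr{Q}'\to\mathscr{Q}$ be the surjection from the quadratic operad with the same generators and the same relations of weight $2$.

Suppose that this map is bijective in weights less than $k$, where $k\geq3$. In weight $k$ the two bar complexes then agree on trees with at least two vertices. Let $T$ be the cokernel of their common differential from trees with three vertices to trees with two. Composition gives surjections
\[
T\to\mathscr{Q}'^{(k)}\to\mathscr{Q}^{(k)}.
\]
Exactness at $\Fr^2$ says that the composite is injective. By induction $\mathscr{Q}'=\mathscr{Q}$, so $\mathscr{Q}$ is quadratic.

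It follows that $\mathscr{T}$ is the dual cooperad of the quadratic operad with generators $H^{(1)}$ and relations $dH^{(2)}$. That operad is $H_0(\Fr(H),d)$, which is $\JP$ by proposition \ref{H0}.
\end{proof}

\begin{cor}\label{dual}
The cooperad $\JT^{\coop}$ vanishes in even arities, and
\[
\dim\JT^{\coop}[2k+1]=\binom{2k+1}{k}b_k,\qquad
\sum_{n\geq1}\dim\JT^{\coop}[n]\frac{x^n}{n!}=\frac{J_1(2x)}{J_0(2x)}.
\]
The Frobenius characters of the underlying ungraded representations satisfy
\[
\sum_{k\geq0}(-1)^k\,\mathrm{Ch}\,\JT^{\coop}[2k+1]
=\frac{\sum_{k\geq0}e_{k+1}e_k}{\sum_{k\geq0}e_k^2}.
\]
\end{cor}
\begin{proof}
Combine theorem \ref{main} with propositions \ref{bessel} and \ref{model} and equation (\ref{induce}). In (\ref{char}), the twist by the sign replaces $h_k$ by $e_k$, and induction identifies the two alphabets. Finally, $-ig(ix)=J_1(2x)/J_0(2x)$.
\end{proof}

\begin{cor}\label{notkoszul}
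The operads of Jordan triple systems and of Jordan pairs are not Koszul. More precisely, $\Omega\JT^{\coop}$ and $\Omega\JP^{\coop}$ have nonzero homology of odd degree in infinitely many arities.
\end{cor}
\begin{proof}
By theorem \ref{main} and proposition \ref{model}, the Euler characteristic of $\Omega\JP^{\coop}[k+1,k]$ is $(k+1)!\,k!$ times the coefficient of $x^{2k+1}$ in $f$. By proposition \ref{negative}, it is negative for infinitely many $k$. The statement for $\JT$ follows from (\ref{induce}).
\end{proof}

The same obstruction has a Lie theoretic and a combinatorial form. Let $\Delta_k$ be the simplicial complex of balanced nests of \emph{proper} subsets of a set of type $(k+1,k)$.

\begin{cor}
The complex $\Delta_k$ is not Cohen--Macaulay over $\KK$ for any sufficiently large $k$. The coloured operad of $3$-graded Lie algebras is not Koszul.
\end{cor}
\begin{proof}
If a vertex of a balanced tree has at least three children, they cannot all have charge $1$, nor all have charge $-1$. So two of them can be grouped, and every balanced tree has a balanced binary refinement. Thus $\Delta_k$ is pure of dimension $2k-2$, and
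\[
H_i(\Dt[k+1,k])\cong\widetilde{H}^{2k-2-i}(\Delta_k).
\]
By propositions \ref{negative} and \ref{model}, some $\Delta_k$ has homology below its top dimension. Moreover $\Delta_k$ is the link in $\Delta_{k+1}$ of a nest formed by a pair and a triple of charge $1$ containing it. This proves the first claim.

The quadratic dual of the operad of $3$-graded Lie algebras is generated by commutative products. Its relations identify all balanced binary trees on the same three leaves, where leaves of charge $0$ are now allowed. We check by induction that they identify all balanced binary trees on any given set of leaves.

Call a pair of leaves a \emph{cherry} if its charge is $-1$, $0$ or $1$. By induction, the trees containing a given cherry form one class. Two disjoint cherries give the same class, since they lie in a common tree. So do two overlapping cherries whose union has charge $-1$, $0$ or $1$, by one relation. In the remaining case the cherries are $\{a,b\}$ and $\{a,b'\}$, where up to sign $a$ has charge $0$ and $b,b'$ have charge $1$. There is then a leaf $e$ of charge $-1$, and both cherries give the class of $\{b',e\}$.

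So the dual operad is one dimensional in each admissible colouring, and the corresponding cobar construction is the operad of $3$-graded $L_\infty$-algebras. Its restriction to the colours $\pm1$ is $\Dt$, which has homology in positive degree.
\end{proof}

\begin{ex}
In arities $1,3,5,7,9$, the dimensions of $\JT^{\coop}$ are
\[
1,\quad3,\quad40,\quad1155,\quad57456.
\]
By theorem \ref{vanishing}, the homology of $\Dt$ is concentrated in degree zero for $k\leq3$. So $f$ does give the dimensions $1,3,50,1995$ of $\JT$ in arities $1,3,5,7$. The last of these can also be read from the algebra $\Al''$. In weight $3$, its multilinear closed paths at $1$ span a space of dimension $63$ in degree zero and $6$ in degree one, and $\binom73(63-6)=1995$.
\end{ex}

\end{document}
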